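\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{mainthm}{Theorem}
\newtheorem{mainprop}{Proposition}
\newtheorem{maincor}{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}\newcommand{\TT}{\mathbb T}
\newcommand{\n}{\mathfrak n}\newcommand{\m}{\mathfrak m}\newcommand{\q}{\mathfrak q}
\newcommand{\J}{\mathcal J}\newcommand{\KK}{\mathcal K}\newcommand{\N}{\mathcal N}
\newcommand{\CC}{\mathcal C}\newcommand{\XX}{\mathcal X}\newcommand{\Sel}{\mathcal S}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\PGL}{\mathrm{PGL}}
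\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\Fitt}{Fitt}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[On visibility at higher level]{On the visibility of Tate--Shafarevich
classes at higher level over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jetchev and Stein have conjectured that every Tate--Shafarevich class of an
abelian subvariety of $J_0(N)$ becomes visible in a modular Jacobian of higher
level. By raising the level modulo powers of $\ell$, we prove the corresponding
statement for Drinfeld modular Jacobians over any global function field, for all
classes whose order avoids an explicit finite set of primes. Nothing is assumed
about the rank, or about the finiteness of the Tate--Shafarevich group. The
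rational points that we need come from the Gross--Zagier formula of Qiu.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

Let $K$ be the function field of a smooth projective geometrically connected
curve $\CC$ over a finite field $\F_q$ of characteristic $p$. Let $\infty$ be a
place of $K$, $\A$ the ring of ad\`eles, and $\A_f$ the ring of ad\`eles away
from $\infty$. For an effective divisor $\n$ prime to $\infty$, written
multiplicatively, let $\KK_0(\n)\subset\GL_2(\A_f)$ be generated by the centre
and by the integral invertible matrices that are upper triangular modulo $\n$.
Let $X_0(\n)$ be the compactified Drinfeld modular curve over $K$ of level
$\KK_0(\n)$, and $J_0(\n)=\mathrm{Pic}^0(X_0(\n))$. For $K=\F_q(T)$ with its
usual infinite place, these are the usual objects.

Following Mazur \cite{CM}, a class in the Tate--Shafarevich group $\Sha(A)$ of an
abelian subvariety $A\subset J$ is called \emph{visible} in $J$ if it dies in
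$H^1(K,J)$. It then comes from a rational point of $J/A$. Over $\Q$, a class need
not be visible in the modular Jacobian of its own level, but Agashe and Stein
\cite{AS} observed that it may become so when the level is raised. This led to the
following conjecture, which we quote for $J_0$ only.

\begin{conj}[Jetchev--Stein, {\cite[Conjecture 7.1.1]{JS}}]
Let $A$ be an abelian subvariety of $J_0(N)$ over $\Q$, and $c\in\Sha(A)$. There
are an integer $M$ and a homomorphism $\iota:A\to J_0(NM)$, of finite degree prime
to the order of $c$, such that $\iota_*c=0$.
\end{conj}

The closest result to ours is due to Tamiozzo \cite{Tam}. He shows, under suitable
hypotheses, that classes of prime order on an elliptic curve over $\Q$ are visible
in \emph{quotients} of modular Jacobians. The conjecture can be stated word for
word over $K$, where we know of no earlier result. The purpose of this article is
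to prove it over $K$, away from finitely many primes.

Let $G$ be the absolute Galois group of $K$, $G^{\rm geo}$ that of
$K\bar\F_q$, and $G_\infty$ a decomposition group at $\infty$. We say that a
prime $\ell\ne p$ is \emph{regular} for $A\subset J_0(\n)$ if every composition
factor of the $G$-module $A[\ell]\otimes\bar\F_\ell$ has dimension two, remains
irreducible on $G^{\rm geo}$, and is non-trivial on $G_\infty$. The prime $2$ is
allowed.

\begin{mainthm}\label{main}
Let $A$ be an abelian subvariety of $J_0(\n)$ over $K$. Let $\Sigma$ be a finite
subgroup of $\Sha(A)$ whose order is divisible only by primes regular for $A$.
There are a divisor $\n'$ prime to $\n\infty$ and a homomorphism
$$\iota:A\longrightarrow J_0(\n\n')$$
such that $\iota_*\Sigma=0$, and such that $\ker\iota$ is finite, of order prime to
every prime regular for $A$. If $\Sigma$ has odd order, $\n'$ can be taken
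squarefree.
\end{mainthm}

The dimension, rank and conductor of $A$ and the exponent of $\Sigma$ are
arbitrary, and $\Sha(A)$ is not assumed finite. On the other hand, we prove nothing
at $p$ or at the other irregular primes, and nothing about the conjecture
over~$\Q$.

\begin{maincor}
\begin{itemize}
\item[1)] For a given $A$, all but finitely many primes are regular.
\item[2)] Let $E/K$ be an elliptic curve with split multiplicative reduction at
$\infty$, and let $n$ be prime to $p\cdot\mathrm{ord}_\infty j(E)$. Suppose that
$E$ has no $K$-rational isogeny of prime degree dividing $n$. Then there is a
homomorphism from $E$ to some $J_0(\n)$, with finite kernel of order prime to $n$,
that kills $\Sha(E)[n]$.
\end{itemize}
\end{maincor}

In particular, if $j(E)$ has a simple pole at $\infty$ and $E$ has no isogeny of
prime degree other than $p$, the conjecture holds for every class of order prime
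to $p$.

\begin{proof}
Consider a semisimple representation of $G$ over $\bar\F_\ell$, of dimension at
most two, in which an element of inertia at $\infty$ acts as a non-trivial
unipotent. By Clifford's theorem it has dimension two and is irreducible on
$G^{\rm geo}$.

For large $\ell$, the module $J_0(\n)[\ell]$ is semisimple \cite{Za}, and the
monodromy pairing of $J_0(\n)$ at $\infty$, where the reduction is toric, is
perfect modulo $\ell$. If $\sigma$ generates tame inertia at $\infty$, the image
of $\sigma-1$ then equals its kernel on $J_0(\n)[\ell]\otimes\bar\F_\ell$, hence on
each simple summand. These summands have dimension at most two by
\S\ref{drinfeld}. This gives 1).

For 2), there is a non-zero homomorphism $E\to J_0(\n_0)$ for some $\n_0$
(see \cite[\S8]{GR}). Since $E[\ell]$ is irreducible for $\ell\mid n$, we may
assume, after dividing it by an integer, that it is injective on $E[n]$. By Tate's
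uniformization and the first remark, the primes dividing $n$ are regular for its
image. As $\Sha(E)[n]$ is finite, Theorem~\ref{main} applies.
\end{proof}

\subsection{Method}

Fix a separable quadratic extension $K'/K$ in which $\infty$ is inert, and let
$\eta$ be its character. Our only source of rational points is the following
theorem.

\begin{mainthm}[Qiu]\label{qiu}
Let $\pi$ be a cuspidal representation of $\PGL_2(\A)$ such that $\pi_\infty$ is
the Steinberg representation, and let $A_\pi$ be the corresponding simple factor of
a Drinfeld modular Jacobian. If $L(s,\pi)L(s,\pi\otimes\eta)$ has a simple zero at
$s=1/2$, then $A_\pi(K')$ is infinite.
\end{mainthm}

This follows from the Gross--Zagier--Zhang formula of \cite[Theorem 1.2.1]{Qiu},
valid in every characteristic, for the trivial character of $K'$. One applies it to
the incoherent quaternion algebra given by the theorem of Tunnell and Saito. That
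algebra is ramified at $\infty$, and its local periods are non-zero. The abelian
variety in that formula is isogenous to $A_\pi$ by the isogeny theorem \cite{Za}.

Let $\J(\n)$ be the localization of $J_0(\n)[\ell^\infty]$ at a regular maximal
ideal of the Hecke algebra (see \S\ref{hecke}). Let
$\iota_v:J_0(\n)\to J_0(\n v)$ be the difference of the two degeneracy maps, and
for squarefree $\q$ let $\iota_\q$ be the composite of the $\iota_v$ with
$v\mid\q$. We say that a divisible $G$-submodule $W$ of $\J(\n)$ has \emph{rank
zero} if $L(1/2,\pi)L(1/2,\pi\otimes\eta)\ne0$ for every $\pi$ that occurs in it.
We first prove two propositions, stated more precisely in \S\ref{sec1} and
\S\ref{sec2}.

\begin{mainprop}\label{P1}
Every finite subgroup of $\J(\n)$ is carried by some $\iota_\q$ into a divisible
submodule of rank zero of $\J(\n\q)$.
\end{mainprop}

\begin{mainprop}\label{P2}
Let $W\subset\J(\n)$ have rank zero. There is a constant $\kappa$ with the
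following property. For every $n$, and every place $v$ whose Frobenius is close
enough to a fixed Frobenius at $\infty$, the map $\ell^\kappa\iota_v$ sends to zero
in $H^1(K,J_0(\n v))$ all classes of $H^1(K,W[\ell^n])$ unramified outside
$\n v\infty$.
\end{mainprop}

Both are proved by raising the level modulo $\ell^k$, by Ribet's method \cite{Ri}.
The use of such congruences for large $k$, in order to reach forms to which a known
theorem applies, goes back to Taylor \cite{Tay}; see also \cite{Be}, where the
behaviour at a bad place is controlled along the congruence. Level raising was
applied to Selmer groups by Bertolini and Darmon \cite{BD}. W.~Zhang \cite{Zh} and,
modulo $\ell^k$, Sweeting \cite{Sw} used it to lower their rank. We pass through
rank zero because, over $K$, the vanishing of a Selmer group implies the
non-vanishing of a central value, whereas a Selmer group of dimension one does not
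formally give a simple zero.

Two difficulties arise. First, a congruence modulo $\ell^k$ yields a character of a
Hecke algebra, and not a congruent eigenform. So we express each property that we
need (a bound on the Selmer rank, a simple zero, a sign) as the non-vanishing of an
element of the Hecke algebra. We then bound the valuation of that element at the
original form independently of $k$.

Secondly, Proposition~\ref{P2} loses a factor $\ell^\kappa$, so the given class
must be divided by a power of $\ell$. As in Cassels' divisibility problem (see
\cite{CS}), the obstruction comes from the cohomology of the image of Galois. For
odd $\ell$ it vanishes because this image contains $-1$. For $\ell=2$ we first
raise the level by quadratic twists, which creates enough central elements.

\section{Notation and recollections}

\subsection{Notation}
We fix a prime $\ell\ne p$ and write $\omega$ for the $\ell$-adic cyclotomic
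character. For a place $u$, we write $G_u\supset I_u$ for decomposition and inertia
groups, $k_u$ for the residue field and $q_u$ for its order. We write
$\varphi_u\in G_u$ for a lift of the arithmetic Frobenius, and $\sigma_u\in I_u$
for a lift of a generator of the quotient $\Z_\ell(1)$. A condition on the
Frobenius of an auxiliary place is meant for a suitable choice of $G_u$. For a
finite $\ell$-primary $G$-module $M$, we put $M^*=\Hom(M,\mu_{\ell^\infty})$.

A finite set $S$ of places is \emph{large} for $\n$ if it contains $\infty$, the
places of $\n$, and the places ramified in $K'$. We then put $U=\CC-S$. A bar
denotes base change to $\bar\F_q$.

\subsection{Drinfeld modular Jacobians}

\subsubsection{}\label{drinfeld}
By Drinfeld \cite{Dr} (see also \cite{DH,GR}), $J_0(\n)$ has split toric reduction
at $\infty$, and
$$V_\ell J_0(\n)\otimes\bar\Q_\ell=\bigoplus_\pi(\pi^\infty)^{\KK_0(\n)}\otimes V_\pi .$$
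Here $\pi$ runs over the cuspidal representations of $\PGL_2(\A)$ that are
Steinberg at $\infty$. The representation $V_\pi$ is irreducible, of dimension two
and determinant $\omega$. For $u\nmid\n\infty$ it is unramified at $u$, and the
trace of $\varphi_u$ is the eigenvalue of the Hecke operator $T_u$. If $\pi_u$ is
the Steinberg representation, then $V_\pi|_{G_u}$ is a ramified extension of $1$ by
$\omega$, by local-global compatibility \cite[Chapitre VII]{Laf}.

\subsubsection{Hecke algebras}\label{hecke}
Let $\TT(\n)$ be the $\Z_\ell$-algebra generated by the $T_u$, $u\nmid\n\infty$,
acting on $T_\ell J_0(\n)$. It is finite, flat and reduced. By Chebotarev's
theorem, the traces of $g\in G$ on the $V_\pi$ define an element
$\tr(g)\in\TT(\n)$. It acts as $g+\omega(g)g^{-1}$. Hence $\TT(\n)$ is self-adjoint
for the Weil pairing and preserves every $G$-stable subgroup of
$J_0(\n)[\ell^\infty]$. For $\n\mid\n_1$ there is a surjection
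$\TT(\n_1)\to\TT(\n)$ preserving the $\tr(g)$, and $G$-equivariant maps between the
torsion groups at the two levels are linear with respect to it.

A maximal ideal $\m$ of $\TT(\n)$ has a semisimple residual representation
$\bar\rho$. We call $\m$ \emph{regular} if $\bar\rho$ is absolutely irreducible on
$G^{\rm geo}$ and non-trivial on $G_\infty$. If $\ell$ is regular for $A$, every
maximal ideal in the support of $A[\ell^\infty]$ is regular. We fix a regular $\m$,
use the same letter for its inverse images at higher levels, and put
$$R(\n)=\TT(\n)_\m,\qquad \J(\n)=J_0(\n)[\ell^\infty]_\m .$$
By \cite{Ca} there is a representation $\rho:G\to\GL_2(R(\n))$ with trace $\tr$ and
determinant $\omega$, unique up to conjugation. The map
$\Z_\ell[G]\to M_2(R(\n))$ is surjective, and its kernel kills $\J(\n)$, since it
kills the relevant $V_\pi$. So every $G$-submodule of $\J(\n)$ is an
$M_2(R(\n))$-module, that is, has the form $\rho\otimes_{R(\n)}N$. The same holds
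for the dual $M^*$ of a finite submodule, because $\rho^\vee(1)\simeq\rho$.

\subsubsection{The Frobenius at infinity}
The Frobenius lifts generate $G_\infty$ topologically, so we can fix one of them,
$\varphi$, with $\bar\rho(\varphi)\neq1$. At every level, $\rho(\varphi)$ has
characteristic polynomial $(X-1)(X-q_\infty)$. Hence $\bar\rho(\varphi)$ is not
scalar, and the matrix $\rho(\varphi)-q_\infty$ has a unit entry. Therefore
\begin{equation}\label{unit}
\text{no non-zero $M_2(R(\n))$-module is killed by $\varphi-q_\infty$.}
\end{equation}

\subsubsection{Forms}\label{forms}
A \emph{form} of level $\n$ is a $\Z_\ell$-algebra homomorphism
$f:R(\n)\to\bar\Q_\ell$. It is also a form of every higher level. The
specialization $V_f$ of $\rho$ is one of the $V_\pi$. Forms are called conjugate if
they are conjugate over $\Q_\ell$.

Let $W\subset\J(\n)$ be a divisible $G$-submodule. Its \emph{constituents} are the
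$f$ such that $V_f$ occurs in $T_\ell W\otimes\bar\Q_\ell$. For $t\in R(\n)$, the
module $tW$ is divisible, and its constituents satisfy $f(t)\ne0$. Let $R_W$ be the
image of $R(\n)$ in $\End(W)$. It has finite index in its normalization. So an
element of $R_W$ whose values at the constituents have valuation at most $b$
divides, in $R_W$, a power of $\ell$ depending only on $b$ and $W$.

\subsection{Cohomology and $L$-functions}

\subsubsection{}\label{locvan}
The group of points of $J_0(\n)$ over a finite extension of $K_u$ is compact and
has an open pro-$p$ subgroup. Hence $J_0(\n)(K_u)\otimes\Q_\ell/\Z_\ell=0$, and no
open subgroup of $G_u$ fixes a non-zero vector of $V_f$. From now on $\chi$ denotes
$1$ or $\eta$. Local duality and the local Euler characteristic formula give
\begin{equation}\label{local}
H^i(K_u,V_f\otimes\chi)=0\quad\text{for all $i$ and all $u$.}
\end{equation}

\begin{lemma}\label{free}
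Let $S$ be large for $\n$. The $R(\n)$-module
$H_U^\chi=H^1(\bar U,\rho\otimes\chi)$ is finite and free. Let $F$ be the
arithmetic Frobenius acting on it. For every $R(\n)$-module $N$ that is finitely
generated or a union of finite modules, the groups $H^1(U,\rho\otimes\chi\otimes N)$
and $H^2(U,\rho\otimes\chi\otimes N)$ are the kernel and the cokernel of $F-1$ on
$H_U^\chi\otimes N$.
\end{lemma}

\begin{proof}
The complex $R\Gamma(\bar U,\rho\otimes\chi)$ is perfect, and its formation commutes
with derived tensor products. With coefficients in the residue field, $H^0$ vanishes
because $\m$ is regular, and $H^2$ vanishes because $\bar U$ is affine. So the
complex is a free module placed in degree one. We conclude by the Hochschild--Serre
spectral sequence.
\end{proof}

\subsubsection{}
Put $P_U^\chi(X)=\det(X-F\mid H_U^\chi)\in R(\n)[X]$. For a form $f$, let
$m^\chi(f)$ be the multiplicity of $1$ as a root of $f(P_U^\chi)$, and let
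$r^\chi(f)=\dim H^1(U,V_f\otimes\chi)$. We omit $\chi$ when it is trivial. By the
lemma, $r^\chi(f)\le m^\chi(f)$, and if one of these numbers is zero, so is the
other.

For $V=V_f\otimes\chi$ and $j:U\to\CC$, there is an exact sequence
\begin{equation}\label{boundary}
0\to H^1(\bar\CC,j_*V)\to H^1(\bar U,V)\to\bigoplus_{u\in S}B_u\to0,
\end{equation}
where $B_u$ is induced from the action of $\varphi_u$ on $V_{I_u}(-1)$. The
characteristic polynomial of $F$ on $B_u$ is
$\det(X^{\deg u}-\varphi_u\mid V_{I_u}(-1))$. It does not vanish at $1$, by
\eqref{local} for $i=2$. So $m^\chi(f)$ and $r^\chi(f)$ do not depend on $S$. By
Grothendieck's formula, if $V_f=V_\pi$ then $m^\chi(f)$ is the order of
$L(s,\pi\otimes\chi)$ at $s=1/2$. For $v\in U$ of degree $d$ and $f$ of level $\n$,
we also get
\begin{equation}\label{euler}
f(P^\chi_{U-v})=f(P^\chi_U)\cdot
\bigl(X^{2d}-\chi(\varphi_v)q_v^{-1}f(T_v)X^d+q_v^{-1}\bigr).
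\end{equation}

By Poincar\'e duality, the eigenvalues of $F$ on $H^1(\bar\CC,j_*V_f)$ are stable
under inversion, with multiplicities. So $\det(-F)=(-1)^{m(f)}$ on that space.
Putting $\lambda_u(f)=\det(-\varphi_u\mid(V_f)_{I_u}(-1))$, we obtain
\begin{equation}\label{sign}
f(P_U(0))=(-1)^{m(f)}\prod_{u\in S}\lambda_u(f).
\end{equation}

\subsection{Local behaviour in a congruence class}

\begin{lemma}\label{type}
Let $f$ be a form and $u$ a place. Then $\lambda_u(f)\in\{1,\pm q_u^{-1}\}$. There is
a polynomial $s_{f,u}$ with integer coefficients in finitely many of the $\tr(g)$,
with $f(s_{f,u})\ne0$, such that every form $f'$ of any level with
$f'(s_{f,u})\ne0$ satisfies:
\begin{itemize}
\item[a.] $\lambda_u(f')=\lambda_u(f)$;
\item[b.] if $\ell=2$ and $I_u$ acts on $V_f$ by scalars, then it acts on $V_{f'}$
by scalars.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel $I'$ of $I_u\to\Z_\ell(1)$ has pro-order prime to $\ell$. So its image in
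any $V_{f'}$ is isomorphic to $\bar\rho(I')$. Suppose that this group is not
trivial. It lies in $\SL_2$, so it has no coinvariants, and $\lambda_u(f')=1$ for all
$f'$. The hypothesis of b.\ is not met, and we take $s_{f,u}=1$.

Suppose now that $I'$ acts trivially. Write $\sigma=\sigma_u$, $a=\tr(\sigma)$ and
$b=\tr(\varphi_u)$. In each $V_{f'}$ we have
$\varphi_u\sigma\varphi_u^{-1}=\sigma^{q_u}$. So the eigenvalues $\zeta^{\pm1}$ of
$\sigma$ satisfy $\zeta^{q_u^2-1}=1$. Let $\Psi(X)$ be the product of the
$X-\zeta-\zeta^{-1}$ over all such roots of unity $\zeta\neq\pm1$.

If $\pm\sigma$ is a non-trivial unipotent, the same relation shows that $\varphi_u$
has eigenvalues $\epsilon q_u$ on the stable line and $\epsilon$ on the quotient.
The determinant forces $\epsilon=\pm1$. Thus $\lambda_u=q_u^{-1}$ if $\sigma=1$,
$\lambda_u=-\epsilon q_u^{-1}$ if $\sigma$ is a non-trivial unipotent, and
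$\lambda_u=1$ otherwise. We distinguish three cases, according to the action of
$\sigma$ on $V_f$.

If $\sigma$ is a scalar $z=\pm1$, take
$s_{f,u}=\Psi(a)(a+2z)(b^2-(1+q_u)^2)$. The last factor is non-zero at $f$ by
\S\ref{locvan}. If $f'(s_{f,u})\neq0$, then $\sigma=z$ on $V_{f'}$.

If $\sigma$ is a non-trivial unipotent, with sign $\epsilon$, choose $\gamma\in G$
with $f(\tr(\gamma\sigma))\ne f(\tr(\gamma))$. This is possible because $V_f$ is
irreducible. Take
$$s_{f,u}=\Psi(a)(a+2)\bigl(b+\epsilon(1+q_u)\bigr)\bigl(\tr(\gamma\sigma)-\tr(\gamma)\bigr).$$
If $f'(s_{f,u})\ne0$, then $\sigma$ is a non-trivial unipotent on $V_{f'}$, with the
same sign.

In the remaining case $f(a)\ne2$, and $s_{f,u}=a-2$ will do.
\end{proof}

\section{Raising the level}

\subsection{The maps $\iota_v$ and $\theta_v$}
Let $v\nmid\n\infty$, let $\varpi$ be a uniformizer at $v$, and put
$\nu(b)=\mat1b01\in\GL_2(K_v)$. Right translation by $1$ and by $\mat100\varpi$
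defines the two pull-back maps $\alpha,\beta:J_0(\n)\to J_0(\n v)$, and
$\iota_v=\alpha-\beta$. The maps $\iota_v$ for different places commute.

Let $\KK_1\subset\KK_0(\n v^2)$ be the subgroup where the ratio of the two diagonal
entries at $v$ is $1$ modulo $\varpi$. It is normal, with quotient $k_v^\times$, and
$$\nu(\varpi^{-1})^{-1}\,\KK_1\,\nu(\varpi^{-1})\subset\KK_0(\n).$$
Translation by $\nu(\varpi^{-1})$, followed by the trace from level $\KK_1$, defines
a homomorphism $\theta_v:J_0(\n)\to J_0(\n v^2)$. On a function $\Phi$ invariant
under $\KK_0(\n)$, the same operation is
$$(\theta_v\Phi)(g)=\sum_{a\in k_v^\times}\Phi(g\nu(a/\varpi)).$$

\subsection{Ihara's lemma}

\begin{lemma}\label{ihara}
The maps $(\alpha,\beta):\J(\n)^2\to\J(\n v)$ and $\theta_v:\J(\n)\to\J(\n v^2)$ are
injective. In particular, so is $\iota_v$ on $\J(\n)$.
\end{lemma}

\begin{proof}
It suffices to consider $\ell$-torsion. Over $K_\infty$, the open modular curve of
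any level is a disjoint union of quotients $\Lambda\backslash\Omega$ of the Drinfeld
half-plane by arithmetic groups. The geometric cohomology group
$H^1(\Omega,\mu_\ell)$ is the group of $\F_\ell$-valued harmonic cochains on the
Bruhat--Tits tree (\cite[\S10]{Dr}, \cite{DH}). Pull-back to $\Omega$ therefore
attaches to $x\in J_0(\n)[\ell]$ a function
$\res(x):\GL_2(K)\backslash\GL_2(\A)\to\F_\ell$, invariant under the centre and under
an open subgroup. The map $\res$ is compatible with change of level and with right
translations, hence with $\alpha$, $\beta$, $\theta_v$ and the $T_u$. Its kernel
consists of torsors that are trivial on $\Omega$, so it embeds in the product of the
groups $\Hom(\Lambda,\mu_\ell)$. Thus $\varphi$ acts on $\ker(\res)$ as $q_\infty$.

Let $x,x'\in\J(\n)[\ell]$ and $\Phi=\res(x)$. If $\alpha x+\beta x'=0$, then
$\Phi=-\beta\res(x')$ is right invariant under $\nu(\varpi^{-1})$. If $\theta_vx=0$,
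then $\Phi(g)=\sum_{a\in k_v}\Phi(g\nu(a/\varpi))$, and the same conclusion holds.
As $\Phi$ is also invariant under the standard maximal compact subgroup at $v$, it
is invariant under $\SL_2(K_v)$. By strong approximation it factors through the
determinant. So there is a finite abelian extension $K_1/K$ such that $T_u-1-q_u$
kills $\Phi$ for almost all $u$ split in $K_1$.

If $\Phi\neq0$, all these elements lie in $\m$. Then $\bar\rho$ is unipotent, hence
trivial, on the absolute Galois group of $K_1(\mu_\ell)$. So $\bar\rho$ has abelian
image, which is absurd. Hence $\res(x)=0$, and in the first case $\res(x')=0$ too.
The two kernels are thus $G$-modules killed by $\varphi-q_\infty$, and they vanish
by \eqref{unit}.
\end{proof}

\subsection{Old and new forms}

\begin{lemma}\label{new}
There is a divisible submodule $Y_v\subset\J(\n v)$, all of whose constituents are
Steinberg at $v$, with the following property. If $W\subset\J(\n)$ is divisible and
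$T_v-1-q_v$ kills $W[\ell^k]$, then $\iota_v(W[\ell^{k-1}])\subset Y_v$.
\end{lemma}

\begin{proof}
The argument is Ribet's \cite{Ri}. Let $Y$ be the kernel of the transposed map
$(\alpha^t,\beta^t):\J(\n v)\to\J(\n)^2$. By Lemma~\ref{ihara} and duality, this map
is surjective on $\ell$-torsion, so $Y$ is divisible. Its constituents are new at
$v$. The Atkin--Lehner involution $w_v$ exchanges $\alpha$ and $\beta$. It acts by
$-1$ on the new vector of the Steinberg representation, and by $+1$ on that of its
unramified quadratic twist. We put $Y_v=(1-w_v)Y$.

We have $\alpha^t\alpha=\beta^t\beta=q_v+1$ and $\alpha^t\beta=\beta^t\alpha=T_v$.
So for $x\in W[\ell^k]$ we get $\iota_vx\in Y$, and
$2\iota_vx=(1-w_v)\iota_vx\in Y_v$. Finally $W[\ell^{k-1}]\subset2W[\ell^k]$.
\end{proof}

Every constituent $f'$ of $Y_v$ satisfies $f'(\tr(\varphi_v))=1+q_v$ and
$\lambda_v(f')=-q_v^{-1}$.

\subsection{Quadratic twists}

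\begin{lemma}\label{twist}
Suppose that $\ell=2$. Let $S$ be large for $\n$, and let $\N$ be an open normal
subgroup of $G$. There are a place $v\notin S$ with $G_v\subset\N$ and a quadratic
extension $L/K$, ramified exactly at $v$, such that $\theta_v$ is a composite of
$G$-equivariant maps
$$\J(\n)\longrightarrow\J(\n)\otimes\Z[\Gal(L/K)]\longrightarrow\J(\n v^2).$$
The first map sends $x$ to $x\otimes\sum_{\delta\in\Gal(L/K)}\delta$.
\end{lemma}

\begin{proof}
Here $p$ is odd. The quotient of $\A^\times$ by $K^\times$, by the squares at the
places of $S$ and by the units elsewhere is finite. Choose $v$ split completely in
its class field and in the fixed field of $\N$. Then there is an element of
$K^\times$ that is a square at the places of $S$, a uniformizer at $v$, and a unit
elsewhere. Its square root generates $L$. Let $\xi$ be the character of $L/K$.

The tower of Drinfeld modular curves maps to the spectrum of the maximal abelian
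extension of $K$ split at $\infty$, and $\GL_2(\A_f)$ acts there through the
determinant and the reciprocity map \cite{Dr}. So if $\KK'$ is the kernel of
$\xi\circ\det$ on $\KK_0(\n)$, the curve of level $\KK'$ is $X_0(\n)\times_KL$. Its
Jacobian over $K$ is the Weil restriction of $J_0(\n)_L$, and the pull-back from
level $\KK_0(\n)$ induces the first map of the statement.

The determinant of an element of $\KK_1$ is a square at $v$, and a square times a
unit elsewhere. Hence the conjugate of $\KK_1$ used to define $\theta_v$ lies in
$\KK'$, and $\theta_v$ factors through level $\KK'$. The middle module has the same
simple subquotients as $\J(\n)$, so its image lies in the $\m$-part.
\end{proof}

\section{Proof of Proposition~\ref{P1}}\label{sec1}

\subsection{Statement}

\begin{prop}\label{P1bis}
Let $S$ be large for $\n$, and let $\N$ be an open normal subgroup of $G$ whose
fixed field is unramified outside $S$. Let $W\subset\J(\n)$ be a divisible submodule
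and $M\subset W$ a finite subgroup. There are a squarefree divisor $\q$ prime to $S$
and a divisible submodule $W'\subset\J(\n\q)$ of rank zero such that:
\begin{itemize}
\item[a.] $\iota_\q(M)\subset W'$;
\item[b.] $G_v\subset G_\infty\N$ for every $v\mid\q$;
\item[c.] if $\ell=2$, $u\in S$, and $I_u$ acts by scalars on every constituent of
$W$, then it does so on every constituent of $W'$.
\end{itemize}
\end{prop}

Define the \emph{rank} of a form $f$ to be the pair $(r^\eta(f),r(f))$, and order
these pairs lexicographically. Let $f$ be a constituent of $W$ of maximal rank. If
this rank is $(0,0)$, there is nothing to prove. Otherwise we shall raise the level
at one place so as to replace $f$ and its conjugates by forms of smaller rank.

If $r^\eta(f)>0$, put $\chi=\eta$ and $e=2$. If not, put $\chi=1$ and $e=1$. In both
cases $\chi(\varphi^e)=1$ and $r:=r^\chi(f)>0$. Let $R_f$ be the image of $f$, $O$
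its normalization, and $\rho_f:G\to\GL_2(R_f)$ the specialization of $\rho$. Put
$$T=\rho_f\otimes\chi\otimes_{R_f}O,\qquad V=T[1/\ell],\qquad T_k=T/\ell^kT.$$
The determinant gives a perfect alternating pairing
$\langle\ ,\ \rangle:T\times T\to O(1)$. By Lemma~\ref{free}, $H^1(U,T)$ is a free
$O$-module of rank $r$.

\subsection{Choice of the auxiliary place}

\subsubsection{}
The groups $H^1(K_u,T)$ are finite by \eqref{local}. So we can choose a non-zero
$y\in H^1(U,T)$ that is locally trivial on $S$. We identify classes with fixed
cocycles representing them.

\begin{lemma}\label{choiceg}
There is $h\in\N\cap\ker\rho_f\cap\ker\eta$ such that $g=h\varphi^e$ satisfies
$(g-q_\infty^e)\,y(g)\ne0$.
\end{lemma}

\begin{proof}
Let $\Gamma_f$ be the image of $\rho_f\times\eta$, and
$\mathfrak g\subset\End_{\Q_\ell}(V)$ its Lie algebra. We use an argument of Serre
\cite{Se}. By Lazard \cite{Laz}, $H^1(\Gamma_f,V)=H^1(\mathfrak g,V)^{\Gamma_f}$.
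For $u\in U$, the eigenvalues of $\varphi_u$ have complex absolute value $q_u^{1/2}$
on $V$ and $1$ on $\mathfrak g$. So $1$ is not an eigenvalue on
$\Hom(\mathfrak g,V)$, and $H^1(\Gamma_f,V)=0$.

Hence $y$ restricts to a non-zero homomorphism on $\ker\rho_f\cap\ker\eta$. It is
still non-zero on the intersection with $\N$, which has finite index. The image of
this intersection is $G$-stable, so it spans $V$. On the other hand,
$y(h\varphi^e)=y(h)+y(\varphi^e)$, and the kernel of $\varphi^e-q_\infty^e$ on $V$ is
a line. The lemma follows.
\end{proof}

\subsubsection{}
We fix such a $g$. For each $k\geq1$, Chebotarev's theorem gives a place $v\in U$
such that $\varphi_v$ and $g$ have the same image in $G/\N$, under $\eta$, under
$\rho_f$ modulo $\ell^k$, and under $y$ and a basis of $H^1(U,T)$ modulo $\ell^k$.
In particular,
$$q_v\equiv q_\infty^e,\qquad f(T_v)\equiv1+q_v\pmod{\ell^kR_f},$$
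and $v$ satisfies condition b. In the rest of this section, \emph{bounded} means
bounded independently of $k$ and $v$.

\subsection{A Selmer group over the Hecke algebra}

\subsubsection{}
Put $R^\flat=R(\n v)/(\tr(\varphi_v)-1-q_v)$. The constituents of $Y_v$ factor
through $R^\flat$, and so does $f$ modulo $\ell^k$. For a finitely generated
$R^\flat$-module $N$, put
$$\Sel(N)=\{x\in H^1(U-v,\rho\otimes\chi\otimes N):\ (\varphi_v-q_v)\,x(\varphi_v)=0\}.$$
The condition does not depend on the cocycle, since
$(\varphi_v-q_v)(\varphi_v-1)=0$ over $R^\flat$.

By Lemma~\ref{free}, the functor $N\mapsto H^1(U-v,\rho\otimes\chi\otimes N)$ is
represented by a finitely generated module, the cokernel of the transpose of $F-1$.
By Yoneda's lemma, the condition at $v$ is the vanishing on two elements of that
module. Hence $\Sel(N)=\Hom(\XX,N)$ for a finitely generated $R^\flat$-module $\XX$.

If $f'$ is a constituent of $Y_v$, the condition at $v$ holds automatically for
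$V_{f'}\otimes\chi$, by \eqref{local}. So $\XX\otimes_{f'}\bar\Q_\ell$ has dimension
$r^\chi(f')$. Consequently,
\begin{equation}\label{fitt}
t\in\Fitt_{r-1}(\XX)\ \text{ and }\ f'(t)\ne0\quad\Longrightarrow\quad r^\chi(f')<r .
\end{equation}

\begin{lemma}\label{bound}
The $O$-module $\Sel(O/\ell^k)$ has a submodule of bounded index generated by $r-1$
elements.
\end{lemma}

\begin{proof}
We use twice the following fact. For a fixed linear map between finite free
$O$-modules, the image of its kernel has bounded index in the kernel of its
reduction modulo $\ell^k$.

Let $x\in\Sel(O/\ell^k)\subset H^1(U-v,T_k)$. Since $T_k$ is unramified at $v$, we
have $(\varphi_v-q_v)x(\sigma_v)=0$. The local invariants of $x\cup y$ vanish on
$U-v$, where both classes are unramified, and on $S$, where $y$ is trivial. By
global reciprocity the invariant at $v$ vanishes too. As $y$ is unramified at $v$,
this says that $\langle x(\sigma_v),y(\varphi_v)\rangle=0$. So $x(\sigma_v)$ lies in
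the kernel of the reduction of the map
$$T\to T\oplus O(1),\qquad z\mapsto\bigl((g-q_\infty^e)z,\ \langle z,y(g)\rangle\bigr).$$
This map is injective by Lemma~\ref{choiceg}. Thus $x(\sigma_v)$ lies in a group of
bounded order, and the classes unramified at $v$ have bounded index in
$\Sel(O/\ell^k)$.

Next, $H^1(U,T)/\ell^k$ has bounded index in $H^1(U,T_k)$, because $H^2(U,T)$ is
finitely generated. Finally, the intersection of $\Sel(O/\ell^k)$ with
$H^1(U,T)/\ell^k$ is the kernel of the reduction of the map
$$H^1(U,T)\to T,\qquad x\mapsto(g-q_\infty^e)x(g).$$
This map is non-zero on $y$, so its kernel is free of rank at most $r-1$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{P1bis}}
The finite $O$-module $\XX\otimes O/\ell^k$ is isomorphic to its dual
$\Sel(O/\ell^k)$. By Lemma~\ref{bound}, its Fitting ideal of index $r-1$ contains a
bounded power of $\ell$. Fitting ideals commute with base change. So for large $k$
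there is $t_1\in R(\n v)$, with image in $\Fitt_{r-1}(\XX)$, such that $f(t_1)$ has
bounded valuation.

If $\chi=\eta$, put $t_2=1$. If $\chi=1$, put $t_2=P^\eta_{U-v}(1)$. In the second
case $\eta(\varphi_v)=-1$, and \eqref{euler} gives
$$f(t_2)\equiv2(1+q_\infty^{-1})\,f(P^\eta_U(1))\pmod{\ell^k}.$$
The right side is independent of $v$, and it is non-zero because $r^\eta(f)=0$.

Put $t=t_1t_2\prod_{u\in S}s_{f,u}$. For large $k$ the valuation of $f(t)$ is
bounded, so $f(t)$ divides a fixed power $\ell^b$ in $R_f$. By \eqref{fitt} and the
choice of $t_2$, every constituent of $tY_v$ has smaller rank than $f$.

Write $W=W_f+W''$, where $W_f$ and $W''$ are divisible, the constituents of $W_f$
are the conjugates of $f$, and those of $W''$ are the others. Choose $n$ with
$M\subset W_f[\ell^n]+W''$, and then choose $k>n+b$ large. We have
$W_f[\ell^n]\subset tW_f[\ell^{n+b}]$. So Lemma~\ref{new} gives
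$\iota_v(W_f[\ell^n])\subset tY_v$, and
$$\iota_v(M)\subset W_1:=tY_v+\iota_v(W'').$$
By Lemma~\ref{type}, $W_1$ satisfies condition c.

We now start again with $\n v$, $S\cup\{v\}$, $W_1$ and $\iota_v(M)$. Either the
maximal rank of a constituent has decreased, or it is unchanged and fewer
constituents attain it. The lexicographic order is a well-ordering, so the process
stops. \qed

\section{Proof of Proposition~\ref{P2}}\label{sec2}

\subsection{Statement}
Let $S$ be large for $\n$, and let $W\subset\J(\n)$ be a non-zero divisible submodule
of rank zero. We say that $v\in U$ is \emph{$k$-admissible} if
$$\rho(\varphi_v)=\rho(\varphi)\ \text{ in }\GL_2(R_W/\ell^k),\qquad
\eta(\varphi_v)=-1,\qquad \deg v\equiv\deg\infty\pmod{\ell^k}.$$

\begin{prop}\label{P2bis}
There is an integer $\kappa$, depending only on $W$ and $S$, such that for every $n$
and every $(n+\kappa)$-admissible place $v$, the map
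$$\ell^\kappa\iota_v:\ H^1(U-v,W[\ell^n])\longrightarrow H^1(K,J_0(\n v))$$
is zero.
\end{prop}

\subsection{Forms with a simple zero}
We write $\dot P$ for the derivative of a polynomial $P$.

\begin{lemma}\label{points}
Let $\n_1$ be a level, $S_1$ a large set for it, and $U_1=\CC-S_1$. Let
$Y\subset\J(\n_1)$ be a divisible submodule whose constituents $f'$ all satisfy
$m(f')=1$ and $m^\eta(f')=0$. Then $\dot P_{U_1}(1)\,H^1(U_1,Y)$ maps to zero in
$H^1(K,J_0(\n_1))$.
\end{lemma}

\begin{proof}
Write $Y=\rho\otimes N$, with $N$ divisible, and put $H=H_{U_1}$. Over the reduced
ring $R_Y$ we have $P_{U_1}(X)=(X-1)P_1(X)$, with $P_1(1)=\dot P_{U_1}(1)$. By the
Cayley--Hamilton theorem, $F-1$ kills $P_1(F)(H\otimes N)$. By Lemma~\ref{free}, this
group is therefore a divisible subgroup of $H^1(U_1,Y)$. For $x\in H^1(U_1,Y)$ we
have $Fx=x$, so $P_1(1)x=P_1(F)x$ lies in this subgroup.

Since $H^2(U_1,T_\ell Y)$ is finitely generated, a divisible subgroup of
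$H^1(U_1,Y)$ comes from $H^1(U_1,T_\ell Y\otimes\Q_\ell)$. It remains to show that
this space is contained in the span of the Kummer classes of $J_0(\n_1)(K)$.

Let $V_\pi$ be a constituent of $Y$. By Theorem~\ref{qiu}, $A_\pi(K')\otimes\Q$ is a
non-zero vector space over the Hecke field of $\pi$. So its component at the
$\ell$-adic embedding defining $V_\pi$ is non-zero. The Kummer map embeds this
component in $H^1(U_1,V_\pi)\oplus H^1(U_1,V_\pi\otimes\eta)$. These two spaces have
dimensions $1$ and $0$. Hence $H^1(U_1,V_\pi)$ comes from
$A_\pi(K)\otimes\bar\Q_\ell$. Finally, the $V_\pi$-isotypic part of
$V_\ell J_0(\n_1)\otimes\bar\Q_\ell$ is spanned by the images of $V_\pi$ under
homomorphisms $A_\pi\to J_0(\n_1)$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{P2bis}}
Let $v$ be $k$-admissible, and write $P=P_{U-v}$ and $P^\eta=P^\eta_{U-v}$, with
coefficients in $R(\n v)$. Let $f$ be a constituent of $W$. Put
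$\lambda(f)=\prod_{u\in S}\lambda_u(f)$ and
$$t_f=\dot P(1)\cdot P^\eta(1)\cdot\bigl(P(0)+q_v^{-1}\lambda(f)\bigr)\cdot
\prod_{u\in S}s_{f,u}\ \in R(\n v).$$

Let $f'$ be a constituent of $Y_v$ with $f'(t_f)\ne0$. The first two factors give
$m(f')\le1$ and $m^\eta(f')=0$. By Lemma~\ref{type} and \eqref{sign},
$$f'(P(0))=-(-1)^{m(f')}q_v^{-1}\lambda(f).$$
So the third factor shows that $m(f')$ is odd. Thus $m(f')=1$.

At $f$ itself we have $m(f)=0$, and \eqref{euler} and \eqref{sign} give, modulo
$\ell^k$,
\begin{align*}
f(\dot P(1))&\equiv\deg(\infty)\,(1-q_\infty^{-1})\,f(P_U(1)),\\
f(P^\eta(1))&\equiv2(1+q_\infty^{-1})\,f(P^\eta_U(1)),\\
f(P(0))+q_v^{-1}\lambda(f)&\equiv2q_\infty^{-1}\lambda(f).
\end{align*}
The right sides are non-zero and independent of $v$, and so are the $f(s_{f,u})$.
Hence there is $k_0$ such that, for $k\ge k_0$, the valuations of $f(t_f)$ and of
$f(\dot P(1))$ are independent of $k$ and $v$.

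Let $f$ run over representatives of the conjugacy classes of constituents of $W$.
Fix elements $e_f\in R_W$ that are non-zero at $f$ and zero at the constituents not
conjugate to $f$. Lift them to $R(\n v)$, and put $t=\sum_fe_ft_f$. By
\S\ref{forms}, there is an integer $b$, independent of $k\ge k_0$ and of $v$, such
that $t$ and $\dot P(1)$ both divide $\ell^b$ in $R_W$.

Take $\kappa=\max(k_0,b+1)$ and $k=n+\kappa$. Then
$W[\ell^n]\subset tW[\ell^{n+b}]$, so $\iota_v(W[\ell^n])\subset tY_v$ by
Lemma~\ref{new}. Every constituent of $tY_v$ is non-zero on some $t_f$, so
Lemma~\ref{points} applies to $Y=tY_v$. For $x\in H^1(U-v,W[\ell^n])$, the class
$\ell^\kappa\iota_vx$ lies in $\dot P(1)H^1(U-v,Y)$. It therefore dies in
$H^1(K,J_0(\n v))$. \qed

\section{Proof of the main theorem}

\subsection{Reduction to one maximal ideal}

\begin{prop}\label{selmer}
Let $c\in H^1(K,\J(\n))$ be locally trivial at every place. The image of $c$ in
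$H^1(K,J_0(\n))$ is killed by a composite of maps $\iota_v$ and $\theta_v$, at
distinct places prime to $\n\infty$. If $\ell$ is odd, no $\theta_v$ is needed.
\end{prop}

\subsubsection{}
Let us deduce Theorem~\ref{main}. An element of $\Sigma$ of $\ell$-power order lifts
to $H^1(K,A[\ell^\infty])$. By \S\ref{locvan}, the image of this lift in
$H^1(K,J_0(\n)[\ell^\infty])$ is locally trivial everywhere. It is the sum of its
components at regular maximal ideals. It therefore suffices to kill finitely many
classes as in the proposition, for various pairs $(\ell,\m)$. The maps $\iota_v$ and
$\theta_v$ preserve local triviality, so we can kill them one after the other.

Let $\iota$ be the restriction to $A$ of the resulting composite. Lemma~\ref{ihara}
holds for every place $v$ and every regular maximal ideal. So $\iota$ is injective
on $A[\ell]$ for every prime $\ell$ regular for $A$. If $\Sigma\ne0$ there is such a
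prime, and $\ker\iota$ is then finite. This proves Theorem~\ref{main}, granting
Proposition~\ref{selmer}, to which we now turn. We may assume $c\neq0$.

\subsection{Passage to rank zero}

\subsubsection{}
Let $S_0$ be large for $\n$. For $n$ large enough, $c$ comes from a class $c_M$ with
values in $M=\J(\n)[\ell^n]$ that is unramified outside $S_0$ and locally trivial on
$S_0$. We represent it by a cocycle that vanishes on $G_\infty$. Let $\N$ be the open
normal subgroup of elements that act trivially on $M$ and on which the cocycle
vanishes. The cocycle vanishes on $G_\infty\N$. So $c_M$ is locally trivial at every
$v$ with $G_v\subset G_\infty\N$.

\subsubsection{}
If $\ell$ is odd, put $L=K$. If $\ell=2$, apply Lemma~\ref{twist} $n$ times. This
gives places $v_1,\dots,v_n$ and quadratic extensions $L_1,\dots,L_n$, whose
compositum $L$ has degree $2^n$. In both cases put
$M^\sharp=M\otimes\Z[\Gal(L/K)]$.

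The composite $\theta$ of the $\theta_{v_i}$ (the identity if $\ell$ is odd) factors
through $\J(\n)\otimes\Z[\Gal(L/K)]$. The image $W_0$ of this module is divisible.
Its constituents are twists of forms of level $\n$ by characters of $\Gal(L/K)$, so
each $I_{v_i}$ acts on them by scalars.

We apply Proposition~\ref{P1bis} to $W_0$, the image of $M^\sharp$, the group $\N$ and
the set $S_0\cup\{v_1,\dots,v_n\}$. We obtain a divisor $\q$ and a divisible module
$W$ of rank zero. Let $S$ consist of $S_0$, the $v_i$ and the places of $\q$, and let
$U=\CC-S$. The situation is now the following.
\begin{itemize}
\item[i.] The map $\psi=\iota_\q\theta:M\to W$ is injective (Lemma~\ref{ihara}). It
factors through the map $M\to M^\sharp$, $x\mapsto x\otimes\sum\delta$.
\item[ii.] The class $c_M\in H^1(U,M)$ is locally trivial on $S$. So it is the image
of a class $\tilde c\in H^1_c(U,M)$.
\item[iii.] Each $I_{v_i}$ acts by scalars, necessarily $\pm1$, on every constituent
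of $W$.
\end{itemize}

\subsection{Division of the class}

\subsubsection{}
Let $\kappa$ be given by Proposition~\ref{P2bis} for $W$ and $S$. Since $W$ has rank
zero, $P_U(1)$ divides some power $\ell^{\kappa'}$ in $R_W$. Put
$$D=\kappa+2\kappa',\qquad k=n+D+\kappa,\qquad Z=W[\ell^D].$$
Let $\Gamma$ be the image of $G$ under
$$G\longrightarrow\GL_2(R_W/\ell^k)\times\Gal(K'L/K)\times\Z/\ell^k,$$
where the last map is the degree. A place of $U$ whose Frobenius has the same image
in $\Gamma$ as $\varphi$ is $k$-admissible.

Put $\tilde M=\{(a,x)\in M\times W:\psi(a)=\ell^Dx\}$. We have an exact sequence of
$\Gamma$-modules
\begin{equation}\label{ext}
0\to Z\to\tilde M\to M\to0 .
\end{equation}
Let $\partial$ be its connecting map, and $\partial^*$ that of the dual sequence.

\begin{lemma}\label{infl}
The map $\partial^*:H^1(\Gamma,Z^*)\to H^2(\Gamma,M^*)$ is zero.
\end{lemma}

\begin{proof}
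Suppose that $\ell$ is odd. The group $\bar\rho(G^{\rm geo})$ is an irreducible finite
subgroup of $\SL_2(\bar\F_\ell)$. By Dickson's classification it has even order, so
it contains $-1$. If $\bar\rho(z)=-1$, then $\rho(z)^{\ell^j}$ tends to $-1$. So
$\Gamma$ has a central element acting on $Z^*$ by $-1$, and $H^1(\Gamma,Z^*)=0$.

Suppose that $\ell=2$. By iii, the images of the $\sigma_{v_i}$ in $\Gamma$ are
central of order two. They generate a subgroup $\Delta$ that maps isomorphically onto
$\Gal(L/K)$. So $\Gamma=\Gamma'\times\Delta$, where $\Gamma'$ is the kernel of
$\Gamma\to\Gal(L/K)$.

By i, the extension \eqref{ext} is pulled back from an extension of $M^\sharp$ by $Z$.
Hence $\partial^*$ factors through $H^2(\Gamma,(M^\sharp)^*)\to H^2(\Gamma,M^*)$. By
Shapiro's lemma, this map is the corestriction $H^2(\Gamma',M^*)\to H^2(\Gamma,M^*)$.
Now $M^*$ is unramified at the $v_i$, so $\Delta$ acts trivially on it, and the
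restriction from $\Gamma$ to $\Gamma'$ is surjective. Restriction followed by
corestriction is multiplication by $2^n$, which kills $M^*$. So the corestriction is
zero.
\end{proof}

\begin{lemma}\label{detect}
There is a finite set $Q$ of $k$-admissible places such that every class in the
kernel of $H^1(U,Z^*)\to\bigoplus_{v\in Q}H^1(k_v,Z^*)$ is inflated from $\Gamma$.
\end{lemma}

\begin{proof}
The group $H^1(U,Z^*)$ is finite. So it suffices to find, for each $y$ not inflated
from $\Gamma$, a $k$-admissible place where $y$ is non-trivial.

Let $G_1$ be the kernel of $G\to\Gamma$. Then $y(G_1)$ is a non-zero $G$-submodule of
$Z^*$. The group $(\varphi-1)Z^*$ is killed by $\varphi-q_\infty$, so by \eqref{unit}
it does not contain $y(G_1)$. Since $y(h\varphi)=y(h)+y(\varphi)$ for $h\in G_1$,
there is $h\in G_1$ with $y(h\varphi)\notin(\varphi-1)Z^*$. By Chebotarev's theorem
there is $v\in U$ such that $\varphi_v$ and $h\varphi$ have the same image in $\Gamma$
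and under $y$. This place has the required properties.
\end{proof}

\begin{prop}\label{divide}
There is $x\in H^1(U-Q,W[\ell^{n+D}])$ such that $\ell^Dx=\psi(c_M)$.
\end{prop}

\begin{proof}
By Artin--Verdier duality \cite[II.1, II.3]{Mi}, the map
$$\bigoplus_{v\in Q}H^2_v(U,Z)\longrightarrow H^2_c(U,Z)$$
is dual to the map of Lemma~\ref{detect}. If $y$ lies in the kernel of the latter,
Lemmas \ref{detect} and \ref{infl} give
$$\langle\partial\tilde c,y\rangle=\pm\langle\tilde c,\partial^*y\rangle=0.$$
So $\partial\tilde c$ comes from $\bigoplus_vH^2_v(U,Z)$. Its image $\partial c_M$ in
$H^2(U,Z)$ therefore vanishes on $U-Q$, and $c_M$ lifts to $H^1(U-Q,\tilde M)$. We
take for $x$ the image of a lift under the projection $\tilde M\to W[\ell^{n+D}]$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{selmer}}
Put $B=W[\ell^{n+D}]$, and consider the localization sequence
$$0\to H^1(U,B)\to H^1(U-Q,B)\to\bigoplus_{v\in Q}H^2_v(U,B)\to H^2(U,B).$$
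By Lemma~\ref{free}, the groups $H^1(U,B)$ and $H^2(U,B)$ are killed by $P_U(1)$, hence
by $\ell^{\kappa'}$. So for each $v\in Q$ there is $x_v\in H^1(U-v,B)$ with the same
residue at $v$ as $\ell^{\kappa'}x$. The difference $\ell^{\kappa'}x-\sum_vx_v$ lies in
$H^1(U,B)$, so it is killed by $\ell^{\kappa'}$. Therefore
$$\psi(c_M)=\ell^Dx=\sum_{v\in Q}\ell^{\kappa+\kappa'}x_v .$$
By Proposition~\ref{P2bis}, $\iota_v$ kills the image of $\ell^\kappa x_v$ in the
cohomology of the Jacobian. The $\iota_v$ commute, so their composite $\iota_Q$ over
$v\in Q$ kills every term of the sum. Hence $\iota_Q\,\iota_\q\,\theta$ kills the image
of $c$. This proves Proposition~\ref{selmer} and Theorem~\ref{main}. \qed

\end{document}
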